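# Tight approximation schemes for TSP in graphs of bounded highway dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldmann and Filtser gave an approximation scheme for Subset TSP in graphs of bounded highway dimension whose running time is doubly exponential in $1/\varepsilon$. We remove one exponential. For every fixed highway dimension $h\ge2$, our deterministic scheme runs in time $2^{(1/\varepsilon)^{O(\log h)}}n^{O(1)}$, and we prove that the order $\log h$ is optimal under the Exponential Time Hypothesis (ETH). The method also gives the first polynomial-time approximation scheme for Steiner Tree in graphs of bounded highway dimension.

## 1. Introduction

Let $G$ be a connected graph with vertex set $V$, $|V|=n$, positive edge lengths and shortest-path metric $d$. Let $B(v,r)$ denote the closed ball. Given terminals $K\subseteq V$, Subset TSP asks for a shortest closed walk visiting $K$, and Steiner Tree asks for a shortest tree containing $K$.

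Following Feldmann and Filtser [10], the *highway dimension* $h_G(\eta)$ is the least $h\ge1$ with the following property. Every ball $B=B(v,(4+8\eta)r)$ has a set $H$ of at most $h$ vertices such that, whenever $d(x,y)>r$ and $G[B]$ contains an $x$–$y$ path of length at most $(1+\eta)d(x,y)$, it contains such a path meeting $H$. A graph of highway dimension $h$ in the original sense of Abraham, Fiat, Goldberg and Werneck [1] has $h_G(0)\le h$.

### Previous results

The best known bound for Subset TSP is the main theorem of [10]. It gives ratio $1+O(\varepsilon)$ in time
$$2^{2^{O(\varepsilon^{-1}\log^2(h_G(\varepsilon)/\varepsilon))}}\,n^{O(1)},$$
assuming a polynomial-time procedure that supplies the sets $H$.

For Steiner Tree, Feldmann, Fung, Könemann and Post [11] gave a quasi-polynomial-time scheme. The survey [12] asks for an approximation scheme parameterized by the highway dimension. Both [10] and [11] need balls of radius strictly larger than $4r$, so neither covers the definition of [1]. Disser et al. [8] gave fully polynomial schemes for highway dimension 1, and proved NP-hardness.

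### New results

**Theorem 1.** Let $\eta,\theta\in[0,1/4]$ and $\varepsilon\in(0,1/2]$. Let $h\ge h_G(\eta)$, $g\ge h_G(\theta)$ and $\lambda=\log_2(2g)$. Given only $G,K,\varepsilon,h,g$, a deterministic algorithm computes a $(1+\eta+\varepsilon)$-approximation for Subset TSP in time
$$2^{\,h\log^3(2h)\cdot(\lambda/\varepsilon)^{O(\lambda)}}\,n^{O(1)}.$$
The same holds for Steiner Tree, with the exponent multiplied by $2^{O(1/\varepsilon)}$.

For Subset TSP and $h\ge2$, this has the following consequences.

* Taking $\theta=\eta=\varepsilon$ lowers the top exponent of [10] from $\varepsilon^{-1}\log^2(h/\varepsilon)$ to $\log h\cdot\log(\varepsilon^{-1}\log h)$. No procedure for finding the sets $H$ is needed.
* Taking $\theta=\eta=0$ covers the original definition of [1]. The time is $2^{(1/\varepsilon)^{O(\log h)}}n^{O(1)}$ whenever $\varepsilon\le1/\log h$.
* Taking $\theta=1/4$ shows that the exponent is nearly linear in $h_G(\eta)$ once the coarse parameter $h_G(1/4)$ is fixed. Metrics of doubling dimension $k$ have $h_G(\eta)\le(64+32/\eta)^k$ by [10]. For them we recover the best known parameter dependence, $2^{(k/\varepsilon)^{O(k)}}$, due to Banerjee et al. [3].

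**Theorem 2.** Assume ETH.

(a) There is $c>0$ such that, for every sufficiently large fixed $h$, TSP has no approximation scheme with running time $2^{O((1/\varepsilon)^{c\log h})}n^{O(1)}$. This holds even if $K=V$ and $h_G(\eta)\le h$ for all $\eta\in[0,1]$.

(b) There is $\varepsilon_0>0$ such that, for every $\xi>0$, Subset TSP cannot be $(1+\varepsilon_0)$-approximated in time $2^{O(h_G(0)^{1-\xi})}n^{O(1)}$. This holds even if $h_G(1/4)=1$.

So for large fixed $h$, the optimal dependence on $\varepsilon$ is $2^{(1/\varepsilon)^{\Theta(\log h)}}$. We do not claim that the factor $\lambda^{O(\lambda)}$, or the extra factor for Steiner Tree, is necessary.

### Approach and credit

Like Bartal, Gottlieb and Krauthgamer [4], we repeatedly cut a sparse piece out of a smallest dense ball. Towns, interfaces, and routing through hubs and nets come from [10, 11].

The algorithm of [10] calls an algorithm for doubling metrics, with dimension about $\varepsilon^{-1}\log(h/\varepsilon)$. We replace this by two ingredients:

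* Sparse terminal sets can be handled in any metric, with an exponent nearly linear in the sparsity (Section 3). This uses portals and patching [2], the partitions of [6], and the idea of enumerating partitions inside the dynamic program [3, 4].
* A ball can be decomposed using only coarse hubs and without subdividing towns. The number of accurate hubs then enters only once, as a factor (Sections 4 and 5).

## 2. Preliminaries

We treat both problems together. An edge $xy$ of a multigraph on a subset of $V$ costs $d(x,y)$, and $w(\cdot)$ denotes total cost. A *solution for $A$* is a connected multigraph containing $A$. For TSP, all its degrees must also be even. Let $\operatorname{opt}(A)$ be the least cost of a solution, and let $\operatorname{mst}(A)$ be the cost of a minimum spanning tree of $(A,d)$.

We use the following standard facts freely, where $A\subseteq A'$:
$$\operatorname{diam}A\le\operatorname{opt}(A),\qquad \operatorname{mst}(A)\le2\operatorname{opt}(A'),\qquad \operatorname{mst}(A)\le2\operatorname{mst}(A'),$$
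$$\operatorname{mst}(A_1\cup A_2)\le\operatorname{mst}(A_1)+\operatorname{mst}(A_2)+\operatorname{diam}(A_1\cup A_2).$$

A *patch on $P$* is a minimum spanning tree of $P$ with each edge taken once or twice. It costs at most $2\operatorname{mst}(P)$. Its odd-degree vertices can be made any prescribed even subset of $P$.

**Lemma 3.** Let $O$ be a solution and $F$ a sub-multiset of its edges. Suppose $P$ contains a vertex of $O$, and contains every vertex incident to both $F$ and $O\setminus F$. Then $F$ together with a suitable patch on $P$ is a solution for $V(F)\cup P$.

*Proof.* A component of $F$ missing $P$ would be all of $O$, which is impossible. For TSP, all odd-degree vertices of $F$ lie in $P$, so the patch can correct the parities. ∎

By rescaling $\varepsilon$, it suffices to assume $\varepsilon\le1/100$ and prove the ratio $1+\eta+O(\varepsilon)$.

## 3. Sparse terminal sets

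Call $Y$ *$q$-sparse* if $\operatorname{mst}(A)\le q\operatorname{diam}A$ for all $A\subseteq Y$. This section does not use highway dimension.

**Proposition 4.** Put $t=2$ for TSP and $t=2^{\lceil1/\varepsilon\rceil}$ for Steiner Tree. If $Y$ is $q$-sparse and $q\ge2$, a solution for $Y$ of cost $(1+O(\varepsilon))\operatorname{opt}(Y)$ can be computed deterministically in time $2^{O(t^2q\log^3(qt/\varepsilon))}n^{O(1)}$.

### 3.1 Links and nets

Assume $|Y|\ge2$. Replace $Y$ by a maximal subset with pairwise distances greater than $\varepsilon\operatorname{diam}(Y)/n$. Reattaching the other points by doubled edges costs at most $2\varepsilon\operatorname{opt}(Y)$. After scaling, all distances in $Y$ exceed 1, and $L:=\lceil\log_2\operatorname{diam}Y\rceil=O(\log(n/\varepsilon))$.

A *link* is a set $e\subseteq Y$ with $2\le|e|\le t$. Its cost $w(e)\ge\operatorname{diam}e$ is that of a minimum Steiner tree for $e$ in $G$, computable in time $3^tn^{O(1)}$ [9]. We view multisets of links as hypergraphs.

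For TSP, the cheapest connected multiset of links on $Y$ with even degrees costs $\operatorname{opt}(Y)$. For Steiner Tree, the Borchers–Du theorem [5] states that the cheapest connected multiset of links on $Y$ costs at most $(1+1/\log_2t)\operatorname{opt}(Y)$. All parity conditions below are omitted for Steiner Tree.

For $j\le0$, let $N_j=Y$ and let $\pi_j$ be the identity. For $j\ge1$, let $N_j$ be a maximal subset of $N_{j-1}$ with pairwise distances greater than $2^j$, and let $\pi_j$ be $\pi_{j-1}$ followed by a fixed nearest-point map to $N_j$. Then $d(x,\pi_jx)\le2^{j+1}$.

The fibres of $\pi_j$ are the *$j$-cells*. Each has diameter at most $2^{j+2}$, contains its image point, and lies in a $(j+1)$-cell. For $X\subseteq N_j$,
$$2^j|X|\le2^j+\operatorname{mst}(X)\le2^j+q\operatorname{diam}X.\tag{1}$$

Put $\beta=8(1+\ln(1+36q))$, and let $s$ be the least integer with
$$\gamma:=40t(t+q)\beta\,2^{-s}\le\varepsilon/L.$$
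Then $s\ge3$, $2^s\ge qt$, and $s=O(\log(qt/\varepsilon)+\log\log n)$. Finally, put $\kappa=35t\beta q$ and $k=s\kappa+2q+1$.

### 3.2 Regions and splits

A *level-$i$ region* is a nonempty union of $(i-s)$-cells that has diameter at most $2^i$. Thus $Y$ is a level-$L$ region, and level-0 regions are singletons.

Let $A$ be a level-$(i+1)$ region. Put $j=i-s$ and $Q=\pi_{i-4}(A)$. By (1), $|Q|\le1+36q$. A *split* of $A$ is given by an ordering of $Q$ and a radius $\rho\in[2^{i-3},2^{i-2}]$. It assigns each $x\in A$ to the first centre $c\in Q$ with $d(c,\pi_jx)\le\rho$. Such a centre exists because $\pi_jx\in A$.

Each part lies within $2^{i-2}+2^{j+1}\le2^{i-1}$ of its centre, so the nonempty parts are level-$i$ regions. By (1), $|A\cap N_j|=O(q2^s)$. Hence there are $2^{O(qs)}$ distinct splits, and they can be enumerated.

For a uniformly random ordering and radius, and any $X\subseteq A\cap N_j$,
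$$\Pr[X\text{ meets two parts}]\le\beta\,2^{-i}\operatorname{diam}X.\tag{2}$$
To see this, let $c$ be the first centre whose ball meets $X$. If $X$ is separated, then $d(c,X)\le\rho<d(c,X)+\operatorname{diam}X$. If $c$ is the $m$-th closest centre to $X$, it must also precede the $m-1$ closer centres. These two events together have probability at most $\operatorname{diam}X/(2^{i-3}m)$. Summing over $m$ gives (2).

Call a region *reachable* if it arises from $Y$ by successive splits.

**Claim.** Each level has at most $n\,2^{O(s(q+s))}$ reachable regions.

*Proof.* Fix a level $i$ and $x\in Y$. Put $X=Y\cap B(x,2^i)$ and $m=\min(i+s,L)$. Consider a chain $x\in A_i\subseteq\dots\subseteq A_m$ of regions produced by successive splits. Note that $A_i\subseteq X$.

The region $A_m$ is a union of $i$-cells, and by (1) only $O(q)$ such cells meet $X$. So there are $2^{O(q)}$ possibilities for $A_m\cap X$.

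For $i\le l<m$, the set $A_l\cap X$ is determined by $A_{l+1}\cap X$, the centre of $A_l$, the set of earlier centres, and $\rho$. All centres lie in $N_{l-4}\cap B(x,2^{l+2})$, which has $O(q)$ points. The radius matters only through its position among the distances from these points to the $O(q2^s)$ points of $\pi_{l-s}(X)$. This gives $2^{O(q+s)}$ possibilities for each of at most $s$ steps. ∎

### 3.3 The dynamic program

A *level-$i$ state* $\sigma=(A,S,J,\Pi)$ consists of:

* a reachable level-$i$ region $A$;
* a nonempty set $S\subseteq A\cap N_{i-s}$ with $|S|\le k$;
* an even subset $J\subseteq S$ and a partition $\Pi$ of $S$.

A *realization* of $\sigma$ is a multiset of links on the vertex set $A$ such that every component meets $S$, every block of $\Pi$ lies in one component, and the set of odd-degree vertices is $J$. Let $o(\sigma)$ be the least cost of a realization. A patch on $A$ shows that $o(\sigma)\le q2^{i+1}$.

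The root state is $(Y,\{y\},\emptyset,\{\{y\}\})$ for some $y\in N_L$. By Section 3.1, its realizations give solutions for $Y$, and $o(\text{root})\le(1+\varepsilon)\operatorname{opt}(Y)$.

Level-0 states have value 0. A *transition* from a level-$(i+1)$ state consists of:

* a split of $A$ into parts $A_a$;
* level-$i$ states $\sigma_a=(A_a,S_a,J_a,\Pi_a)$ such that $S':=\bigcup_aS_a$ contains $S$ and has size at most $k$;
* a multiset $E$ of at most $2k$ links inside $S'$.

We require that, in the hypergraph on $S'$ formed by $E$ and the blocks of all $\Pi_a$, every component meets $S$ and every block of $\Pi$ lies in one component. We also require that $J$ is the symmetric difference of $\bigcup_aJ_a$ and the odd-degree set of $E$.

Let $\operatorname{val}(\sigma)$ be the minimum of $w(E)+\sum_a\operatorname{val}(\sigma_a)$ over all transitions. The union of $E$ with realizations of the $\sigma_a$ realizes $\sigma$. So every finite value comes with a realization of that cost.

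Since $\log k=O(s)$, each region has $2^{O(tks)}$ states and transitions. By the Claim, the total time is $2^{O(t^2q\log q\cdot s^2)}n^{O(1)}$. If $\log n\le(qt)^4$, then $s=O(\log(qt/\varepsilon))$. Otherwise $t^2q\log q\,(\log\log n)^2=O(\log n)$. In both cases the time is as stated in Proposition 4.

### 3.4 Accuracy

Call a level-$i$ state *good* if $|S\setminus N_{i-s+l}|\le l\kappa$ for $0\le l\le s$. The root is good. Put $\Phi_i(A)=\sum_{l=0}^{i-1}2^{l-s}|A\cap N_{l-s}|$. We prove by induction that every good level-$i$ state satisfies
$$\operatorname{val}(\sigma)\le(1+\gamma)^i\big(o(\sigma)+\gamma\Phi_i(A)\big).\tag{3}$$

Level 0 is trivial. Let $\sigma$ be a good level-$(i+1)$ state with optimal realization $F$, and put $j=i-s$. By (1),
$$W:=w(F)+2^j|A\cap N_j|\le7q2^i.$$

*Choosing a split.* A link of $F$ is *cut* if it meets two parts. A $j$-cell is *marked* if it meets a cut link.

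A link with $w(e)>2^j$ has $\operatorname{diam}\pi_j(e)\le5w(e)$, and it marks at most $t$ cells. If a link with $w(e)\le2^j$ marks the cell of $p\in N_j$, then the split separates $A\cap N_j\cap B(p,5\cdot2^j)$, a set of diameter at most $10\cdot2^j$. By (2), some split therefore marks only $\nu$ cells, where
$$\nu\le5t\beta2^{-i}W\le\kappa.$$
Fix such a split.

*Modifying $F$.* Replace each cut link $e$ by $\pi_j(e)$, which costs at most $t2^{j+1}$ more. The new links lie on $\nu$ vertices. Keep at most $\nu$ of them that give the same components. For TSP, also keep the forest that remains after repeatedly deleting cycles from the other new links; this preserves parities. Let $E$ be the multiset of kept links, so that $|E|\le2\nu$.

Each moved endpoint stays in its cell. Hence the vertices whose degree parity changed form an even subset of each marked cell. Add a patch on each marked cell that restores these parities, and call the result $F'$.

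Vertices connected in $F$ remain connected in $F'$, so $F'$ realizes $\sigma$. Moreover,
$$w(F')\le w(F)+2\nu t2^{j+1}+2\nu q2^{j+2}\le w(F)+\gamma W.$$

*The transition.* Let $S'$ consist of $S$ and the $N_j$-points of the marked cells. Since $\sigma$ is good, $|S'\setminus N_{j+l}|\le l\kappa$ for $0\le l\le s$. In particular, $|S'|\le s\kappa+|A\cap N_i|\le k$.

Now $F'$ consists of $E$ and multisets $F_a$ inside the parts $A_a$. Every component of $F_a$ meets $S_a:=S'\cap A_a$, and all odd-degree vertices of $F_a$ lie in $S_a$. Reading $J_a$ and $\Pi_a$ off $F_a$ gives a transition to good states. By induction,
$$\operatorname{val}(\sigma)\le(1+\gamma)^i\big(w(F')+\gamma\Phi_i(A)\big)\le(1+\gamma)^{i+1}\big(w(F)+\gamma\Phi_{i+1}(A)\big).$$

This proves (3). By (1), $\Phi_L(Y)\le3L\operatorname{opt}(Y)$. Since $\gamma\le\varepsilon/L$, applying (3) to the root proves Proposition 4. ∎

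## 4. Towns and interfaces

For $\zeta\in\{\eta,\theta\}$, call $p$ a *$\zeta$-hub* for $x,y$ if $d(x,p)+d(p,y)\le(1+\zeta)d(x,y)$. We use only the following consequence of the definition of highway dimension.

> For every $v\in V$ and $a>0$, there is a set $H_\zeta(v,a)$ of at most $h_G(\zeta)$ vertices. It contains a $\zeta$-hub for every pair at distance greater than $a$ that has a shortest path inside $B(v,4a)$.

Let $p$ be a $\zeta$-hub for $x,y$, and let $z$ be any vertex. Averaging the routes from $p$ to $z$ through $x$ and through $y$, and using $\zeta\le1/4$, gives
$$d(p,z)\le\tfrac58d(x,y)+\tfrac12\big(d(x,z)+d(z,y)\big).\tag{4}$$
In particular, $d(p,z)\le\frac98d(x,y)$ if $z$ lies on a shortest $x$–$y$ path.

### 4.1 An auxiliary graph

The following graph $G^*$ is used only in the analysis.

Put $a_i=1.05^i$ for $i\in\mathbb Z$. Going downwards in $i$, choose sets $M_i\supseteq M_{i+1}$, each maximal in $V$ with pairwise distances greater than $\varepsilon a_i$. Let $S_i'$ be a smallest set containing an $\eta$-hub for every pair with distance in $(a_i,a_{i+1}]$. Move each point of $S_i'$ to a nearest point of $M_i$, obtaining $S_i\subseteq M_i$.

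The *level-$i$ edges* of $G^*$ join $p\in S_i$ to $x\in M_i$ whenever $d(p,x)\le1.21a_i$. Such an edge has length $d(p,x)$. Let $d^*$ be the metric of $G^*$.

**Lemma 5.** Every ball of radius $2.79a_i$ contains at most $h$ points of $S_i$. Moreover, $d^*\le(1+\eta+8\varepsilon)d\le2d$.

*Proof.* The first part adapts an exchange argument of [1]. Suppose a pair with distance in $(a_i,a_{i+1}]$ has an $\eta$-hub in $B(v,2.8a_i)$. By (4), its shortest paths lie in $B(v,4a_i)$, because $\frac98\cdot1.05<1.19$. So $S_i'\cap B(v,2.8a_i)$ can be replaced by $H_\eta(v,a_i)$. By minimality, it has at most $h$ points. Each point then moves by at most $0.01a_i$.

For the second part, use induction on $d(x,y)\in(a_i,a_{i+1}]$. Let $p\in S_i'$ be an $\eta$-hub for $x,y$, let $p'\in S_i$ be its image, and let $x',y'$ be nearest points of $M_i$ to $x,y$. By (4), both $x'p'$ and $p'y'$ are level-$i$ edges, unless their ends coincide. By induction, $d^*(x,x')$ and $d^*(y,y')$ are at most $2\varepsilon a_i$. Hence $d^*(x,y)\le(1+\eta)d(x,y)+8\varepsilon a_i$. ∎

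Let $\operatorname{opt}^*(A)$ be the least cost of a solution for $A$ that uses only edges of $G^*$. Then
$$\operatorname{opt}\le\operatorname{opt}^*\le(1+\eta+8\varepsilon)\operatorname{opt}.$$
Also, a patch on $P$ can be routed in $G^*$ at cost at most $4\operatorname{mst}(P)$.

### 4.2 Decomposing a ball

Fix $v\in V$ and $r>0$, and put $\rho_j=0.48\cdot0.9^j\,r$. For $u\in B(v,1.2r)$, let $j(u)$ be the least $j\ge0$ with $B(u,\rho_j)=B(u,2\rho_j)$. The *town* of $u$ is $T(u)=B(u,\rho_{j(u)})$.

Towns have diameter less than $r$ and lie in $B(v,2r)$. If two towns meet, the one with the smaller radius is contained in the other. Indeed, let $B(u,\rho)=B(u,2\rho)$ be the one with the larger radius. The other centre is within $2\rho$ of $u$, hence within $\rho$, so its town lies in $B(u,2\rho)$.

For $\delta\in(0,1/2]$, let $j_\delta$ be the least $j$ with $5\rho_j\le\delta r$. Thus $j_\delta=O(\log(1/\delta))$. The *$\delta$-towns* are the towns $T(u)$ with $j(u)<j_\delta$. Let $U_\delta$ be their union, and let $Z_\delta=B(v,1.2r)\setminus U_\delta$. These sets can be computed from $d$ alone.

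**Lemma 6.** There is an absolute constant $c_0\ge1$ such that the following hold with $D_\delta=\delta^{-c_0\lambda}$.

(a) $Z_\delta$ can be partitioned into at most $D_\delta$ sets of diameter at most $\delta r$.

(b) There is a set $I_\delta\ni v$ with $\operatorname{mst}(I_\delta)\le hD_\delta r/\varepsilon^2$ that contains an end of every edge of $G^*$ of the following two kinds:

* edges with exactly one end in some $\delta$-town;
* edges of length greater than $\delta r$ with an end in $Z_\delta$.

*Proof.* (a) We construct sets $C_j$ with $|C_j|\le(2g)^j$ such that every $u\in B(v,1.2r)$ with $j(u)\ge j$ is within $2.5\rho_j$ of $C_j$. Put $C_0=\{v\}$ and
$$C_{j+1}=\bigcup_{c\in C_j}\big(H_\theta(c,\rho_j)\cup H_\theta(c,1.5\rho_j)\big).$$

Suppose $j(u)>j$, and let $c\in C_j$ be within $2.5\rho_j$ of $u$. Some vertex $z$ has $\rho_j<d(u,z)\le2\rho_j$. Choose $a\in\{\rho_j,1.5\rho_j\}$ with $a<d(u,z)\le1.5a$. A shortest $u$–$z$ path lies in $B(c,2.5\rho_j+1.5a)\subseteq B(c,4a)$. By (4), $u$ is within $\frac98\cdot2\rho_j=2.5\rho_{j+1}$ of $C_{j+1}$, as required.

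Every point of $Z_\delta$ is thus within $2.5\rho_{j_\delta}\le\delta r/2$ of $C_{j_\delta}$. This proves (a).

(b) Let $xy$ be a level-$i$ edge of one of the two kinds, where $x$ is the end in the town or in $Z_\delta$. Its length $\ell$ exceeds $\rho_{j_\delta}>\delta r/6$, and $x\in M_i\cap B(v,2r)$.

Over all levels with $\varepsilon a_i\ge4r$, there is at most one possible vertex $x$, because the sets $M_i$ are nested and separated. Put this vertex into $I_\delta$.

Only $O(\log\frac1{\varepsilon\delta})$ levels remain, and for them $\ell<5r/\varepsilon$. We show that both $x$ and $y$ are within $2.25\ell$ of one point of a small fixed set $Q$.

For an edge of the second kind, a point of $C_{j_\delta}$ works.

For the first kind, let $x\in T(u)$ and $y\notin T(u)$, with $j=j(u)<j_\delta$. Then $d(u,y)>2\rho_j$, so $d(u,x)\le\rho_j<\ell$ and $d(u,y)\le2\ell$. Let $c\in C_j$ be within $2.5\rho_j$ of $u$. Choose $a=2\rho_j\cdot1.5^m$, with $m\ge0$ an integer, such that $a<d(u,y)\le1.5a$. For each $j$, there are $O(\log\frac1{\varepsilon\delta})$ possible values of $a$.

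A shortest $u$–$y$ path lies in $B(c,4a)$, so $H_\theta(c,a)$ contains a $\theta$-hub $p$ for $u,y$. By (4), both $d(p,x)$ and $d(p,y)$ are at most $\frac58\cdot2\ell+\ell=2.25\ell$.

Let $Q$ consist of $C_{j_\delta}$ and all these sets $H_\theta(c,a)$. Then $|Q|=O((2g)^{j_\delta+1}\log\frac1{\varepsilon\delta})$. Put into $I_\delta$ the $S_i$-end of each remaining edge, and also $v$. Since $2.25\ell\le2.25\cdot1.21a_i<2.79a_i$, Lemma 5 gives
$$|I_\delta|=O\big(h\,(2g)^{j_\delta+1}\log^2\tfrac1{\varepsilon\delta}\big).$$
All these points lie in $B(v,7r/\varepsilon)$. A star centred at $v$ gives the bound on $\operatorname{mst}(I_\delta)$ when $c_0$ is large enough. ∎

## 5. Cutting off a sparse piece

For integers $m\ge1$, put
$$\omega=\frac{(\varepsilon/\lambda)^2}{c_1},\qquad \delta_m=\frac{\omega}{36(m+1)(m+2)},\qquad D=D_{\delta_1}.$$
We have $\ln D=O(\lambda\ln(c_1\lambda/\varepsilon))$, whereas $\varepsilon/\omega=c_1\lambda^2/\varepsilon$. So a large enough absolute constant $c_1$ ensures
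$$(1+\varepsilon)^{\lfloor0.05/\omega\rfloor}>4D.\tag{5}$$
Let $q=h(\lambda/\varepsilon)^{c_2\lambda}$ for a sufficiently large absolute constant $c_2$. In particular, $q\ge20D$.

**Lemma 7.** Given any $K\subseteq V$, in polynomial time we can either conclude that $K$ is $2q$-sparse, or find a $qD$-sparse set $Y\subseteq K$ with $|Y|\ge2$ and the following property. For any $y_0\in Y$, the set $K'=(K\setminus Y)\cup\{y_0\}$ satisfies
$$(1-60\varepsilon)\operatorname{opt}(Y)\le\operatorname{opt}^*(K)-\operatorname{opt}^*(K').$$

*Proof.* Call a pair $(v,r)$ *dense* if $v\in K$, $r$ is a positive distance between terminals, and $\operatorname{mst}(K\cap B(v,r))>qr$. Every $A\subseteq K$ lies in a ball of radius $\operatorname{diam}A$ around one of its points. So if there is no dense pair, $K$ is $2q$-sparse.

Otherwise choose a dense pair with $r$ minimum. By the same reasoning,
$$\operatorname{mst}(A)\le2q\operatorname{diam}A\qquad\text{for all }A\subseteq K\text{ with }\operatorname{diam}A<r.\tag{6}$$

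Apply Section 4.2 to $v$ and $r$. Write $U=U_{\delta_1}$ and $Z=Z_{\delta_1}$. Let $O$ be an optimal solution for $K$ in $G^*$; it is used only in the analysis.

We will compute a $qD$-sparse set $Y$ with $\operatorname{mst}(Y)\ge qr/8$. We will then show that there is a set $P\ni y_0$ that meets every path in $O$ from $Y$ to $K\setminus Y$ and satisfies
$$\operatorname{mst}(P)\le4\varepsilon\operatorname{mst}(Y)+\Gamma r.\tag{7}$$
Here $\Gamma=h(\lambda/\varepsilon)^{O(\lambda)}$ does not depend on $c_2$.

**Why this suffices.** Take $c_2$ large enough that $q\ge8\Gamma/\varepsilon$. Then $\operatorname{mst}(P)\le5\varepsilon\operatorname{mst}(Y)\le10\varepsilon\operatorname{opt}(Y)$.

Let $F$ consist of the edges of $O$ incident to a component of $O-P$ that meets $Y$. By Lemma 3, $F$ plus a patch on $P$ is a solution for $Y$. Likewise, $O\setminus F$ plus a patch on $P$, routed in $G^*$, is a solution for $K'$. Hence
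$$\operatorname{opt}(Y)+\operatorname{opt}^*(K')\le\operatorname{opt}^*(K)+6\operatorname{mst}(P),$$
which gives the lemma.

**Case 1: $\operatorname{mst}(K\cap U)\ge qr/4$.** Collect $\delta_1$-towns one at a time, until the set $Y$ of their terminals has $\operatorname{mst}(Y)\ge qr/4$. By (6), each town adds at most $2qr+4r$, so $\operatorname{mst}(Y)\le3qr$. Together with (6), this shows that $Y$ is $6q$-sparse, and $6\le D$.

Every path from $Y$ to $K\setminus Y$ leaves one of the chosen towns. By Lemma 6(b), $P=I_{\delta_1}\cup\{y_0\}$ has the required properties.

**Case 2: $\operatorname{mst}(K\cap U)<qr/4$.**

*Choosing $Y$.* For $A\subseteq K\cap Z$, consider the graph on $A$ that joins pairs at distance at most $\omega r$. Let $\mu(A)$ be the cost of its minimum spanning forest. By Lemma 6(a), the graph has at most $D$ components. Using also (6),
$$\mu(A)\le\operatorname{mst}(A)\le\mu(A)+3Dr,\qquad \operatorname{mst}(A)\le D(2q\delta_1r+3r)\le qDr.\tag{8}$$
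By (6) and (8), $K\cap Z$ is $qD$-sparse.

Define layers $\Lambda_0=K\cap Z\cap B(v,r)$ and, for $k\ge1$,
$$\Lambda_k=\{x\in K\cap Z:\ r+(k-1)\omega r<d(v,x)\le r+k\omega r\}.$$
Density gives $qr<\operatorname{mst}(\Lambda_0)+2\operatorname{mst}(K\cap U)+2r$. Hence $\mu(\Lambda_0)\ge qr/2-2r-3Dr\ge qr/4$.

Distinct even layers are more than $\omega r$ apart, so $\mu$ is additive over them. By (8), their total is at most $4D\mu(\Lambda_0)$. By (5), there is therefore an even $k$ with $2\le k\le0.1/\omega$ and
$$\mu(\Lambda_k)\le\varepsilon\,\mu(\Lambda_0\cup\Lambda_2\cup\dots\cup\Lambda_{k-2}).$$
Put $Y=\Lambda_0\cup\Lambda_1\cup\dots\cup\Lambda_k$. Then $\operatorname{mst}(Y)\ge qr/8$, and
$$\operatorname{mst}(\Lambda_k)\le2\varepsilon\operatorname{mst}(Y)+3Dr.\tag{9}$$

*A sequence of separators.* The terminals in the last layer are cheap to connect. We must also control the part of $O$ that runs through nonterminals there. We do this with nested annuli and increasingly fine decompositions.

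Put
$$\varphi(x)=\big|d(v,x)-r-(k-\tfrac12)\omega r\big|,\qquad \tau_m=\frac{\omega r}{4}\cdot\frac m{m+1}.$$
The function $\varphi$ is 1-Lipschitz, and $\tau_{m+1}=\tau_m+9\delta_mr$. The set $\{\varphi<\omega r/2\}$ lies in $B(v,1.1r)$, and its terminals in $Z$ belong to $\Lambda_k$.

Let $F_m$ be the multiset of edges of $O$ with both ends in $Z\cap\{\varphi\le\tau_m\}$. By averaging, there is $\tau_m'\in[\tau_m,\tau_m+8\delta_mr]$ such that at most $w(F_{m+1})/(8\delta_mr)$ edges $xy\in F_{m+1}$ satisfy $\varphi(x)\le\tau_m'<\varphi(y)$. Let $X_m$ be the set of those ends $x$ that lie in $Z_{\delta_m}$. Put
$$P_m=\Lambda_k\cup X_m\cup I_{\delta_m}\cup\{y_0\}.$$
Lemma 6(a) gives $\operatorname{mst}(X_m)\le|X_m|\delta_mr+3D_{\delta_m}r$. With Lemma 6(b), this yields
$$\operatorname{mst}(P_m)\le\operatorname{mst}(\Lambda_k)+\tfrac18w(F_{m+1})+O(hD_{\delta_m}r/\varepsilon^2).\tag{10}$$

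Let $A_m$ consist of $Z\cap\{\varphi\le\tau_m'\}$ and all $\delta_m$-towns that meet this set. The added towns meet $Z$, so they are not $\delta_1$-towns. They therefore have diameter at most $\delta_1r$, and by the nesting of towns they avoid $U$. Thus
$$A_m\subseteq Z\cap\{\varphi<\omega r/2\},\qquad K\cap A_m\subseteq\Lambda_k\subseteq P_m.$$

**Claim.** Every edge $xy$ of $O$ with $x\in A_m$ and $y\notin A_m$ has an end in $P_m$.

To prove this, suppose the edge avoids $I_{\delta_m}$. By Lemma 6(b), it neither enters nor leaves a $\delta_m$-town. So $x$ is in no added town. Hence $x\in Z$ and $\varphi(x)\le\tau_m'$. Any $\delta_m$-town containing $x$ would have been added, so $x\in Z_{\delta_m}$.

By Lemma 6(b) again, $d(x,y)\le\delta_mr$. It follows that $y\in Z$ and $\tau_m'<\varphi(y)\le\tau_{m+1}$. So $xy\in F_{m+1}$ and $x\in X_m$, which proves the Claim.

*Bounding the cost.* Let $F$ consist of the edges of $O$ that have both ends in $A_m$, or have an end in $A_m\setminus P_m$. By the Claim, every vertex of $F$ outside $P_m$ lies in $A_m\setminus P_m$. Such a vertex is a nonterminal, and all its edges belong to $F$.

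By Lemma 3, replacing $F$ by a patch on $P_m$, routed in $G^*$, gives a solution for $K$. Since $O$ is optimal and $F_m\subseteq F$, we get $w(F_m)\le4\operatorname{mst}(P_m)$ for every $m$. Substituting this into (10),
$$\operatorname{mst}(P_m)\le\operatorname{mst}(\Lambda_k)+\tfrac12\operatorname{mst}(P_{m+1})+O(hD_{\delta_m}r/\varepsilon^2).$$
The numbers $\operatorname{mst}(P_m)$ are bounded by $2\operatorname{mst}(V)$, so iterating gives
$$\operatorname{mst}(P_1)\le2\operatorname{mst}(\Lambda_k)+O\Big(\frac{hr}{\varepsilon^2}\sum_{m\ge1}2^{-m}D_{\delta_m}\Big).$$
The sum is at most $(36/\omega)^{c_0\lambda}\sum_m2^{-m}(m+2)^{2c_0\lambda}=(\lambda/\varepsilon)^{O(\lambda)}$. With (9), this proves (7) for $P=P_1$.

*Separation.* Suppose a path in $O$ from $Y$ to $K\setminus Y$ avoids $P_1$. It starts in $Z$, at distance at most $r+(k-1)\omega r$ from $v$. It avoids $I_{\delta_1}$, so it never enters $U$. Its last vertex is therefore at distance greater than $r+k\omega r$ from $v$, and lies outside $A_1$.

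Let $z$ be the first vertex of the path with $d(v,z)\ge r+(k-\frac12)\omega r$. Its predecessor lies in $Z$, so Lemma 6(b) gives $\varphi(z)\le\delta_1r\le\tau_1$. Hence $z\in A_1$. The path later leaves $A_1$, contradicting the Claim. ∎

**Proof of Theorem 1.** Apply Lemma 7 repeatedly, replacing $K$ by $K'$, until it reports that the remaining set is $2q$-sparse. Including that last set, we obtain at most $n$ sets $Y_1,Y_2,\dots$, all $qD$-sparse. The graph $G^*$ does not depend on the terminals, so the inequalities telescope:
$$(1-60\varepsilon)\sum_i\operatorname{opt}(Y_i)\le\operatorname{opt}^*(K)\le(1+\eta+8\varepsilon)\operatorname{opt}(K).$$

Solve each $Y_i$ by Proposition 4. The sets cover $K$, and each one except the last shares a terminal with a later one. So the union of their solutions is a solution for $K$, of cost at most $(1+\eta+O(\varepsilon))\operatorname{opt}(K)$. The time bounds follow from $qD=h(\lambda/\varepsilon)^{O(\lambda)}$. ∎

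## 6. Lower bounds

We use the following standard consequence of the sparsification lemma [13], Dinur's quasi-linear PCP [7], and the bounded-occurrence reduction [15].

> Under ETH, there are constants $\alpha>0$ and $b$ such that the following takes more than $2^{O(N^{1-\xi})}$ time for every $\xi>0$. Given a 3-CNF formula with $N$ clauses, in which each variable occurs at most $b$ times, decide whether it is satisfiable or every assignment violates at least $\alpha N$ clauses.

We route such a formula through a grid, as in geometric lower bounds such as [14]. We then add faster roads on a hierarchy of nets, following the idea of the network model in [1].

### 6.1 A Hamiltonicity instance with arbitrarily long wires

Give each variable a *backbone port* and one port for each of its occurrences. Order its occurrence ports. On the ports of one variable, form a digraph with:

* a loop at every port;
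* arcs in both directions between the backbone port and every other port;
* an arc $p\to p'$ whenever $p<p'$ are occurrences of the same sign.

Every directed cycle other than a loop consists of the backbone port and occurrences of one sign. Conversely, any nonempty set of occurrences of one sign forms a directed cycle with the backbone port.

Now build an undirected graph $G_0$. The *gadget* of a variable has vertices $p^-,p^+$ for each port $p$, and an edge $p^-p'^+$ for each arc $p\to p'$. Order the ports of each clause cyclically, and also order all backbone ports cyclically. Whenever $p'$ follows $p$ in one of these orders, join $p^+$ to $p'^-$ by a *wire*. A wire is a new path with any positive number of interior vertices.

A *jump* of a cyclic order of $V(G_0)$ is a consecutive pair of nonadjacent vertices.

**Lemma 8.** If the formula is satisfiable, $G_0$ is Hamiltonian. If every assignment violates at least $\alpha N$ clauses, every cyclic order has at least $\alpha N/(4b)$ jumps.

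*Proof.* The wires and the edges $p^-p^+$ partition the vertices into one backbone cycle and one cycle per clause. Given a satisfying assignment, select one true occurrence in each clause. At each variable with a selected occurrence, replace the loops at its backbone port and its selected ports by a directed cycle through them. This splices each clause cycle into the backbone exactly once, and gives a Hamiltonian cycle.

Conversely, consider a cyclic order with $z$ jumps. Call a variable *spoiled* if a jump has an end in its gadget, or in the interior of a wire attached to its gadget. At most $4z$ variables are spoiled.

At an unspoiled variable, the order uses all edges of the attached wires. The gadget edges it uses therefore form a perfect matching, which is a cycle cover of the port digraph. At most one cycle in this cover is not a loop. Set the variable so that the occurrences on that cycle are true. Set all remaining variables arbitrarily.

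Consider a clause with no spoiled variable. If all its ports used their loops, the order would contain the clause cycle as a proper subcycle, which is impossible. So the clause is satisfied. Hence $4zb\ge\alpha N$. ∎

**Proof of Theorem 2(b).** Give each wire one interior vertex, and give all edges of $G_0$ length 8. Add one nonterminal vertex, joined to every other vertex by an edge of length 5.

Distances between terminals are 8 or 10. The new vertex belongs to every ball with at least two vertices, and going through it lengthens any distance by a factor of at most $5/4$. Thus $h_G(1/4)=1$, while $h_G(0)\le n=O(N)$. Lemma 8 gives a constant gap in the optimal tour length, and the statement follows. ∎

### 6.2 Proof of Theorem 2(a)

**Placing $G_0$ in a grid.** Fix $m\ge1$ and put $\ell=\lceil(3N)^{1/m}\rceil$. Identify the variables with distinct points of $[\ell]^m$. We define a map $f:V(G_0)\to[\ell]^{2m}$.

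Map the gadget of variable $x$ to $(x,x)$. For a wire from the gadget of $x$ to that of $y$, map its interior vertices along a route $(x,x)\to(x,y)\to(y,y)$ with steps of $\ell_\infty$-length 1. The first part of the route stays in $\{x\}\times[\ell]^m$, and the second stays in $[\ell]^m\times\{y\}$. At most $2\ell$ interior vertices are needed, so $n=O(N\ell)$.

A grid point $(x,y)$ is used only by the gadget of $x$, wires leaving $x$, and wires entering $y$. So it has $O(b)=O(1)$ preimages. Write $\|u-z\|=\|f(u)-f(z)\|_\infty$.

**Adding highways.** Give the edges of $G_0$ length 1. Put $R_0=V(G_0)$, and let $R_i$ be a maximal subset of $R_{i-1}$ whose pairs satisfy $\|u-z\|>4^i$. For each $i\ge1$, join $u,z\in R_{i-1}$ by an edge of length $2^i$ whenever $\|u-z\|\le2\cdot4^i$. Call the resulting graph $G$, and let all its vertices be terminals.

Pairs adjacent in $G_0$ have distance 1 in $G$, and all other pairs have distance at least 2. By Lemma 8, the optimum is either $n$ or at least $n+\alpha N/(4b)$. A $(1+\varepsilon)$-approximation with a suitable $\varepsilon=\Theta(N^{-1/m})$ distinguishes these cases.

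**Bounding the highway dimension.** We use two estimates.

(i) $d(u,z)\le6\max(1,\sqrt{\|u-z\|})$. To see this, take the least $i\ge1$ with $4^i\ge\|u-z\|$. Each of $u,z$ can climb through the nets to $R_{i-1}$ at cost less than $2^i$, moving by less than $4^i/3$ in the grid. The two resulting points are equal, or joined by an edge of length $2^i$. So $d(u,z)\le3\cdot2^i$.

(ii) An edge of length $l$ moves by at most $2l^2$ in the grid. So a path of length $W$ whose longest edge has length $l$ moves by at most $2lW\le2W^2$.

Consider any $u$–$z$ path of length at most $2d(u,z)$, where $d(u,z)>6$. Let $l$ be the length of its longest edge. By (i) and (ii),
$$d(u,z)^2\le36\|u-z\|\le144\,l\,d(u,z),$$
so $l\ge d(u,z)/144$.

Now fix a ball $B=B(v,12r)$. By (ii), $f(B)$ lies in a cube of side $576r^2$. If $r<576$, then $|B|=2^{O(m)}$, and we take $H=B$.

Otherwise, choose $i\ge1$ with $2^{i+1}\le r/144<2^{i+2}$, and take $H=R_i\cap B$. Its points are more than $4^i>(r/576)^2$ apart in the grid, so $|H|=2^{O(m)}$. Take any path in $B$ whose ends are at distance greater than $r$, and whose length is at most twice that distance. It has an edge longer than $2^{i+1}$, and the ends of that edge lie in $H$.

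Thus $h_G(\eta)\le2^{Cm}$ for all $\eta\in[0,1]$, where $C$ is an absolute constant. Since $H$ meets every such path, the bound also holds under the definition of [1].

**Conclusion.** Given $h\ge2^C$, put $m=\lfloor(\log_2h)/C\rfloor$ and $c=1/(4C)$. Then $c\log_2h\le m/2$. A scheme with the running time in Theorem 2(a) would solve the gap problem in time $2^{O(\sqrt N)}$, contradicting ETH. ∎
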